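\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\newcommand{\hess}{\widehat{\ess}}
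\newcommand{\hvol}{\widehat{\vol}}

\title{Specialization of essential minima in families of polarized varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Silverman's specialization theorem for canonical heights from points to essential minima of subvarieties, with an error term that saves a power of the height. The result holds in one-parameter families of abelian varieties and of polarized dynamical systems. It comes from a comparison between the successive minima of the sections on a fiber and the Harder--Narasimhan slopes of the family. The same comparison gives an asymptotic formula for the arithmetic volumes of the fibers.
\end{abstract}

\maketitle

\begin{center}
\emph{We fix a number field $K$ and a smooth projective geometrically connected curve $T$ over $K$.}
\end{center}

\section{Introduction}

This paper concerns the way in which the essential minimum of a height varies in a family. The \emph{essential minimum} of a height function $h$ on a variety $Y$ is
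\[
\ess(Y)=\sup_{W\subsetneq Y}\ \inf_{x\notin W}h(x),
\]
where $W$ runs over proper closed subsets and $x$ over algebraic points. It is the level at which points of bounded height become Zariski dense, and it is the subject of the Bogomolov conjecture. It is rarely known exactly, toric heights being the main exception \cite{BPS15}.

Let $\eta$ be the generic point of $T$, and let $h\colon T(\Kb)\to[1,\infty)$ be a Weil height for a $\Q$-divisor of degree one. For a section $P$ of a family of abelian varieties over $T$, Silverman \cite{Sil83} proved that
\begin{equation}\label{e:silverman}
\hh(P_t)=\hh(P_\eta)\,h(t)+o(h(t)).
\end{equation}
For elliptic surfaces, Tate \cite{Tat83} obtained the error $O(h(t)^{1/2})$, and $O(1)$ when $T=\bP^1$. Call and Silverman \cite{CS93} extended \eqref{e:silverman} to polarized endomorphisms, and Ingram \cite{Ing} saved a power of $h(t)$ in that setting.

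We prove the corresponding statement for essential minima. A \emph{family of polarized endomorphisms} over a dense open set $T^\circ\subseteq T$ consists of an integral scheme $\cY$, flat and projective over $T^\circ$, a relatively ample line bundle $\cL$, and a $T^\circ$-morphism $f\colon\cY\to\cY$ with $f^*\cL\simeq\cL^{\otimes e}$ for some $e\geq2$. An abelian scheme with a symmetric rigidified relatively ample line bundle and $f=[2]$ is an example. We write $\hess$ and $\hh$ for the essential minimum and the height of a subvariety with respect to the canonical metric \cite{Zha95b}. On the generic fiber these are taken over the function field $K(T)$.

\begin{mainthm}\label{t:A}
Let $(\cY,\cL,f)$ be a family of polarized endomorphisms over $T^\circ$. Let $Z\subseteq\cY$ be a closed subvariety whose generic fiber is geometrically integral of dimension $d\geq1$. There is $\varepsilon>0$ such that, for $t\in T^\circ(\Kb)$ outside a finite set,
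\begin{itemize}
\item[(1)] $\hess(Z_t)=\hess(Z_\eta)\,h(t)+O\bigl(h(t)^{1-\varepsilon}\bigr)$, and
\item[(2)] $\hh(Z_t)=\hh(Z_\eta)\,h(t)+O\bigl(h(t)^{1-\varepsilon}\bigr)$.
\end{itemize}
The implied constants do not depend on $t$, and in particular not on its degree over $K$.
\end{mainthm}

The closest earlier result is due to Gauthier and Vigny \cite{GV}, who proved (2) with error $o(h(t))$. Related continuity statements for arithmetic intersection numbers appear in \cite{DHS}. The essential minimum is not an intersection number, and Zhang's inequalities \cite{Zha95a,Zha95b} recover it from the height only up to a factor $d+1$. We do not know a reference for (1), even with error $o(h(t))$.

For the height attached to a line bundle on a projective model, the method gives explicit exponents. It also controls the arithmetic volume $\hvol$ of a fiber, which we normalize by dividing by the degree of the number field.

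\begin{mainthm}\label{t:B}
Let $\pi\colon X\to T$ be a surjective morphism from a projective variety whose generic fiber is normal and geometrically integral of dimension $d\geq1$. Let $L$ be a $\pi$-ample line bundle with a hermitian model $\overline L$. For $t\in T(\Kb)$ outside a finite set,
\begin{itemize}
\item[(1)] $\ess(X_t)=\ess(X_\eta)\,h(t)+O\bigl(h(t)^{1-\frac1{3d+3}}\bigr)$, and
\item[(2)] $\hvol(\overline L|_{X_t})=\vol(L)\,h(t)+O\bigl(h(t)^{2/3}\bigr)$.
\end{itemize}
\end{mainthm}

Here a point of $X_\eta$ with closure $C\subseteq X$ has height $(L\cdot C)/\deg(C/T)$. Up to a bounded error, the height of $X_t$ is a Weil height on $T$. The next result shows that this fails for the essential minimum, so there is no analogue of Tate's bounded error.

\begin{mainthm}\label{t:C}
There are families as in Theorem \ref{t:B} with each of the following properties.
\begin{itemize}
\item[(1)] $d=2$, and $\ess(X_t)/h(t)$ tends to $3-2\sqrt2$ as $h(t)\to\infty$.
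\item[(2)] $d=1$, $T=\bP^1$, and $\ess(X_t)-\ess(X_\eta)h(t)$ is not $o(h(t)^{1/2})$.
\end{itemize}
\end{mainthm}

We have not determined the best exponent. Theorem \ref{t:C} leaves open the following possibility.

\begin{question}
Do both parts of Theorem \ref{t:B} hold with error $O(h(t)^{1/2})$?
\end{question}

We end the introduction with an outline of the proof. By a theorem of Balla\"y \cite{Bal21}, the essential minimum is the right endpoint of the limiting distribution of the successive minima of $H^0(X_t,mL)$. The difficulty is to interchange the limits $m\to\infty$ and $h(t)\to\infty$.
\begin{itemize}
\item[(1)] For any multiplicative filtration, the limiting distribution dominates the distribution at level $m$ up to $O(1/m)$. The constant depends only on the dimension and the degree (Proposition \ref{p:level}), so it is the same on all fibers.
\item[(2)] At level $m\approx h(t)^{1/3}$, Siegel's lemma produces almost as many small sections on $X_t$ as the slopes of $\pi_*\cO_X(mL)$ predict (Proposition \ref{p:small}).
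\item[(3)] These two steps bound the limiting distribution from one side. Its mean is given by the height of $X_t$, and this forces a bound from the other side (Theorem \ref{t:compare}). Concavity then locates the endpoint.
\end{itemize}
For Theorem \ref{t:A} we apply this to the graphs of the iterates of $f$. We therefore keep all constants polynomial in the size of the model.

\section{Preliminaries}

\subsection{Conventions}
A variety is an integral separated scheme of finite type over a field. We use additive notation for line bundles when convenient. The genus of $T$ is $g$, and $x_+=\max\{x,0\}$.

\subsection{Heights}
For a place $v$ of a number field $k$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and put $n_v=[k_v:\Q_v]/[k:\Q]$. For a nonzero vector $a$, let $|a|_v=\max_i|a_i|_v$ and $h(a)=\sum_vn_v\log|a|_v\geq0$. On $\cO_{\bP^n}(1)$ we use the Fubini--Study metric at the archimedean places and the standard model metric at the others.

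Let $Y\subseteq\bP^n_k$ have dimension $d$. Its height $h(Y)$ is the $(d+1)$-fold arithmetic self-intersection of $\cO(1)$ on $Y$, divided by $[k:\Q]$. If $\chi_Y$ is the coefficient vector of its Chow form, then by \cite[\S4.3]{BGS94}
\begin{equation}\label{e:chow}
|h(Y)-h(\chi_Y)|\leq C(n)\deg Y.
\end{equation}
We also use N\'eron's estimate \cite[\S9.3]{BG06}: for a fixed line bundle $M$ on $T$,
\begin{equation}\label{e:neron}
h_M(t)=\deg(M)\,h(t)+O\bigl(h(t)^{1/2}\bigr).
\end{equation}

\subsection{Siegel's lemma}

\begin{lemma}\label{l:siegel}
Let $V\subseteq K^r$ be a subspace. Suppose that $V\otimes\Kb$ is cut out by linear forms over $\Kb$, each of height at most $H$. Then $V$ has a basis $(a_i)$ with
\[
\sum_ih(a_i)\leq r\,(H+\log r+C_K),
\]
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
The height of $V$, defined by its Pl\"ucker coordinates and the Euclidean norm, is independent of the ground field and equals the height of its annihilator. The annihilator has a basis consisting of at most $r$ of the given forms. Hadamard's inequality bounds its height by $r(H+\log r)$. By the theorem of Bombieri and Vaaler \cite{BV83}, $V$ has a basis whose heights sum to at most the height of $V$ plus $C_K\dim V$.
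\end{proof}

\subsection{Vector bundles on $T$}
Let $E$ be a vector bundle on $T$, and let $\mu_i$ be its Harder--Narasimhan slopes, repeated according to rank. If every $\mu_i\geq2g$, then $E$ is globally generated. Applying Riemann--Roch to the semistable pieces and to the steps of the filtration gives the standard bounds
\begin{equation}\label{e:RR}
\sum_i(\mu_i)_+-2g\rank E\ \leq\ h^0(E)\ \leq\ \sum_i(\mu_i)_++\rank E.
\end{equation}

\section{Filtrations}

In this section $Y\subseteq\bP^n$ is a geometrically integral variety of dimension $d\geq1$ and degree $D$ over a field of characteristic zero. We put $R_m=H^0(Y,\cO(m))$.

\subsection{Volumes}
A \emph{filtration} is a family of subspaces $\cF^aR_m\subseteq R_m$, decreasing in $a\in\R$, with the following properties:
\begin{itemize}
\item[(i)] $\cF^aR_m\cdot\cF^bR_l\subseteq\cF^{a+b}R_{m+l}$;
\item[(ii)] $\cF^aR_m=R_m$ for $a\ll0$, and $\cF^0R_m=R_m$ for $m\gg0$;
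\item[(iii)] $\tau:=\sup\{a/m \mid m\geq1,\ \cF^aR_m\neq0\}$ is finite.
\end{itemize}
Set
\[
V_m(s)=\frac{d!}{m^d}\dim\cF^{ms}R_m,\qquad V(s)=\limsup_{m\to\infty}V_m(s).
\]
Both functions vanish for $s>\tau$, and $V(s)=D$ for $s\leq0$.

To study them we may extend scalars to an algebraic closure. Choose a smooth point of $Y$ and local parameters there. For a nonzero section $p$, let $\operatorname{in}(p)\in\Z_{\geq0}^d$ be the least exponent in its Taylor series for the graded lexicographic order. A subspace of dimension $r$ has exactly $r$ such exponents. The multiplicity of a divisor at a point is at most its degree, so the exponents of $R_m$ lie in $[0,Dm]^d$. Let $\Delta^s$ be the closed convex hull of all the points $\operatorname{in}(p)/m$ with $m\geq 1$ and $0\neq p\in\cF^{ms}R_m$.

\begin{proposition}[\cite{BC11,KK12,LM09}]\label{p:BC}
For $s<\tau$ we have $V(s)=\lim_mV_m(s)=d!\vol(\Delta^s)$. The function $V^{1/d}$ is concave on $(-\infty,\tau)$.
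\end{proposition}

In particular, if $\tau>0$ then
\begin{equation}\label{e:cone}
V(s)\geq D(1-s/\tau)^d\qquad(0\leq s<\tau).
\end{equation}
Integrating, we obtain in all cases
\begin{equation}\label{e:zhang}
\frac{D\tau}{d+1}\leq\int_0^\infty V(s)\,ds\leq D\tau.
\end{equation}

\begin{lemma}\label{l:endpoint}
Let $V$ and $V'$ come from filtrations on two varieties of the same dimension $d$ and degree $D$, and suppose $\tau,\tau'\leq M$. Then
\[
|\tau-\tau'|^{d+1}\leq\frac{(d+1)M^d}{D}\int_0^\infty|V-V'|\,ds.
\]
\end{lemma}

\begin{proof}
We may assume $\tau>\tau'$. Integrate \eqref{e:cone} over $(\tau',\tau)$, where $V'$ vanishes.
\end{proof}

\subsection{Comparison with a finite level}
The next bound is uniform in the variety and in the filtration. A lattice point comparison of this kind is used in \cite[\S2]{BJ20} to obtain uniformity over filtrations on a fixed variety.

\begin{proposition}\label{p:level}
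For all $m\geq1$ and $s\neq\tau$,
\[
V_m(s)\leq V(s)+\frac{d\cdot d!\,(D+1)^{d-1}}{m}.
\]
\end{proposition}

\begin{proof}
We may assume $s<\tau$. Let $\Gamma\subseteq[0,Dm]^d$ be the set of exponents of $\cF^{ms}R_m$. The unit cubes based at the points of $\Gamma$ have disjoint interiors and lie in $\conv(\Gamma)+[0,1]^d$. Adding a unit coordinate segment to a convex set increases its volume by the volume of its projection along that segment. Doing this $d$ times gives
\[
\#\Gamma\leq\vol(\conv\Gamma)+d(Dm+1)^{d-1}.
\]
Since $\conv\Gamma\subseteq m\Delta^s$, Proposition \ref{p:BC} finishes the proof.
\end{proof}

\subsection{The height filtration}\label{ss:height}
Suppose that $Y$ is normal and defined over a number field. For $0\neq p\in R_m$ put
\[
\lambda(p)=-\sum_vn_v\log\|p\|_{v,\sup}.
\]
Let $\cF^aR_m$ be the span of the sections with $\lambda(p)\geq a$. This is a filtration, and up to a bounded shift it is the filtration by minima of \cite{BC11}. The second half of (ii) holds because monomials have norm at most $1$ at every place.

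\begin{theorem}\label{t:known}
For the height filtration,
\[
\tau=\ess(Y)\qquad\text{and}\qquad(d+1)\int_0^\infty V(s)\,ds=h(Y).
\]
\end{theorem}

The first equality is Balla\"y's theorem \cite{Bal21}, which holds for any semipositive adelic metric on a big line bundle. The second combines the arithmetic Hilbert--Samuel formula \cite{Zha95b} with Minkowski's second theorem; see \cite{BC11}. The same definition of $V$ makes sense for any hermitian model of an ample line bundle, and then \cite{BC11} gives
\begin{equation}\label{e:avol}
\hvol=(d+1)\int_0^\infty V(s)\,ds.
\end{equation}

\subsection{The Harder--Narasimhan filtration}\label{ss:HN}
Suppose that $Y=X_\eta$, where $X\subseteq\bP^n_K$ is a closed subvariety with a surjective morphism $\pi\colon X\to T$. Write $L=\cO_X(1)$ and $E_m=\pi_*\cO_X(mL)$. Let $F$ be the pullback to $X$ of a class of degree one on $T$.

Following Chen \cite{Che10}, let $\cF^aR_m$ be the generic fiber of the largest subbundle of $E_m$ whose slopes are all at least $a$. Property (i) holds because, in characteristic zero, the minimal slope is additive under tensor products. For $m\gg0$ the bundle $E_m$ is globally generated, which gives (ii).

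\begin{lemma}\label{l:generic}
Property (iii) holds, and
\[
\tau=\ess(X_\eta)=\sup\{s\mid L-sF\text{ is big}\},\qquad(d+1)\int_0^\infty V(s)\,ds=\vol(L)=\deg X.
\]
\end{lemma}

\begin{proof}
Call the supremum $\zeta$. If $M$ is a line bundle on $T$, then $mL-\pi^*M$ has a section when $\mu_{\max}(E_m)\geq\deg M+2g$, and has none when $\mu_{\max}(E_m)<\deg M$. Since $L$ is ample, $\zeta$ is also the pseudoeffective threshold. Hence $\tau=\zeta<\infty$.

For rational $s<\zeta$, the class $L-sF$ is represented by an effective $\Q$-divisor. Every horizontal curve outside its support has height at least $s$. For $s>\zeta$, the duality theorem of \cite{BDPP13}, applied to a resolution of $X_{\Kb}$, gives a covering family of curves on which $L-sF$ is negative. These curves are horizontal and have height less than $s$. Thus $\ess(X_\eta)=\zeta$.

Finally, $\int_0^\infty V_m=d!\,m^{-d-1}\sum_i\mu_i(E_m)_+$. The formula for the integral follows from \eqref{e:RR} and dominated convergence.
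\end{proof}

\section{Convergence results}\label{s:conv}

Fix a closed subvariety $X\subseteq\bP^N_K$ with a surjective morphism $\pi\colon X\to T$, and put $L=\cO_X(1)$. Assume that the fibers over a dense open set $T^\circ$ are normal and geometrically integral of dimension $d\geq1$. Fix also an integer $n\geq N$.

Choose a very ample line bundle $A$ on $T$ that gives a projectively normal embedding, and let $\nu$ be its degree. Choose a basis $y_0,y_1,\ldots$ of its sections such that $y_0$ and $y_1$ have no common zero. By \eqref{e:neron}, none of our theorems depends on the choice of $h$, so we take
\[
h(t)=\max\{1,\ \nu^{-1}h(y_0(t),y_1(t))\}.
\]

\begin{definition}
Let $q\geq1$. A \emph{model of size $q$} is a closed subvariety $X'\subseteq\bP^n_K$ with a birational morphism $X'\to X$ such that:
\begin{itemize}
\item[(1)] the morphism is an isomorphism over $T^\circ$;
\item[(2)] its inverse is given by a tuple $\psi=(\psi_0,\ldots,\psi_n)$ of forms on $\bP^N$ of a common degree at most $q$, whose joint coefficient vector has height at most $q$;
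\item[(3)] $\psi$ does not vanish identically on any fiber over $T^\circ$.
\end{itemize}
\end{definition}

In this section $C$ and $c$ denote positive constants that depend only on the data fixed above. They may increase from one line to the next. They are independent of $X'$, $q$, $m$ and $t$.

Given a model of size $q$, we write $L'=\cO_{X'}(1)$, $\delta=\deg X'$ and $D=\deg X'_\eta$, and we use $\pi$ also for the map $X'\to T$. B\'ezout's theorem gives $\delta,D\leq Cq^{d+1}$. For $t\in T^\circ(\Kb)$, the symbols $\cF_t$, $V_{t,m}$ and $V_t$ refer to the height filtration of $X'_t$ over $K(t)$. The symbols $\cF_\eta$, $V_{\eta,m}$ and $V_\eta$ refer to the Harder--Narasimhan filtration. By Lemma \ref{l:generic} and \eqref{e:zhang}, the latter has $\tau\leq\delta$.

We prove the following two estimates.

\begin{theorem}\label{t:compare}
For every model $X'$ of size $q$ and every $t\in T^\circ(\Kb)$,
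\[
\int_0^\infty\bigl|V_t(s\,h(t))-V_\eta(s)\bigr|\,ds\ \leq\ \frac1{d+1}\left(\frac{h(X'_t)}{h(t)}-\delta\right)+Cq^c\,h(t)^{-1/3}.
\]
\end{theorem}

\begin{proposition}\label{p:height}
For every model $X'$ of size $q$ and every $t\in T^\circ(\Kb)$,
\[
h(X'_t)\leq(\delta+C)\,h(t)+Cq^c.
\]
For $X$ itself, $h(X_t)=\deg(X)\,h(t)+O(h(t)^{1/2})$.
\end{proposition}

\subsection{Small sections on a fiber}

\begin{proposition}\label{p:small}
Suppose $m\geq Cq^c$ and $h(t)>1$. For every integer $k\geq0$,
\[
\dim\cF_t^{\,k\nu h(t)-2m^3}H^0(X'_t,mL')\ \geq\ \dim\cF_\eta^{\,k\nu+2g}H^0(X'_\eta,mL')-Cq^cm^{d-1}.
\]
\end{proposition}

\begin{proof}
If $k>\delta m$, the space on the right is zero. So assume $k\leq\delta m$, and set
\[
U=H^0(X',mL'-k\pi^*A).
\]

\emph{Step 1: coordinates on $U$.} The Castelnuovo--Mumford regularity of a subvariety of $\bP^n$ is bounded by a polynomial in its degree that depends only on $n$; see \cite[\S3]{BM93} and \cite{Hoa08}. Hence, for $m\geq Cq^c$, the space $H^0(X',mL')$ has a basis of monomials. Its dimension is at most $(\delta m+1)^{d+1}$, by the bound on exponents in \S3.1.

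Since $y_0$ and $y_1$ have no common zero, the map $p\mapsto(y_0^kp,\,y_1^kp)$ identifies $U$ with
\[
\{(P_0,P_1)\in H^0(X',mL')^{\oplus2}\mid y_1^kP_0=y_0^kP_1\}.
\]
The monomial basis now realizes $U$ as a subspace of $K^r$, with $r\leq Cq^cm^{d+1}$.

\emph{Step 2: equations for $U$.} Fix a smooth point $o\in X(\Kb)$ at which $y_0$ and one coordinate, say $x_0$, are nonzero. Fix regular functions $w_1,\ldots,w_{d+1}$ that are local parameters at $o$. These choices do not depend on $X'$.

For each place $v$ of a number field of definition there is $c_v\geq1$ such that the Taylor series of the functions $x_i/x_0$ and $y_1/y_0$ converge on the closed polydisc of radius $1/c_v$ and are bounded there by $c_v$. This follows from the implicit function theorem. We may take $c_v=1$ for almost all $v$, because the map $w$ remains \'etale at $o$ modulo almost all primes.

A pair $(P_0,P_1)$ lies in $U$ exactly when the section
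\[
y_1^kP_0(\psi)-y_0^kP_1(\psi)
\]
vanishes on $X$. If this section is nonzero, its multiplicity at $o$ is at most
\[
(qmL+k\pi^*A)\cdot L^d\leq Cq^cm.
\]
So $U$ is cut out by the vanishing of its Taylor coefficients of order at most $Cq^cm$.

Enlarge $c_v$ at the archimedean places to account for the number of terms in a form of degree at most $q$. After dehomogenizing, a monomial of degree $m$ in $\psi$, multiplied by $y_0^k$ or $y_1^k$, is then bounded on the polydisc by $|\psi|_v^m\,c_v^{qm+k}$. By Cauchy's inequality, its coefficient of $w^\alpha$ is bounded by $|\psi|_v^m\,c_v^{qm+k+|\alpha|}$. Each of our equations therefore has height at most $Cq^cm$.

By Lemma \ref{l:siegel}, $U$ has a basis whose heights sum to at most $Cq^cm^{d+2}$. Call a basis vector \emph{good} if its height is at most $m^3$. Heights are nonnegative, so all but $Cq^cm^{d-1}$ of the basis vectors are good.

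\emph{Step 3: restriction to $X'_t$.} Trivialize the fiber of $A$ at $t$. Restriction then gives a map
\[
U\otimes_KK(t)\longrightarrow H^0(X'_t,mL'),\qquad p\mapsto p_t.
\]
Let $E\subseteq\pi_*\cO(mL')$ be the largest subbundle with all slopes at least $k\nu+2g$. The bundle $E\otimes A^{-k}$ is globally generated. The fiber of $\pi_*\cO(mL')$ at $t$ injects into $H^0(X'_t,mL')$, since $\pi$ is flat over a smooth curve. Hence the image of the restriction map has dimension at least $\rank E$. The restrictions of the good vectors span a space of dimension at least $\rank E-Cq^cm^{d-1}$.

Let $p$ be a good vector with coordinates $a\in K^r$, and suppose $p_t\neq0$. We have $P_i|_{X'_t}=y_i(t)^kp_t$ for $i=0,1$. Monomials have norm at most $1$, so at every place of $K(t)$,
\[
\max\{|y_0(t)|_v,|y_1(t)|_v\}^k\,\|p_t\|_{v,\sup}\leq r_v|a|_v,
\]
where $r_v=r$ if $v$ is archimedean and $r_v=1$ otherwise. Taking logarithms and summing with the weights $n_v$ gives
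\[
\lambda(p_t)\geq k\nu h(t)-m^3-\log r\geq k\nu h(t)-2m^3.
\]
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t:compare}}
Write $h=h(t)$ and $u(s)=V_t(sh)$. By Theorem \ref{t:known} and Lemma \ref{l:generic},
\begin{equation}\label{e:means}
\int_0^\infty u=\frac{h(X'_t)}{(d+1)h},\qquad\int_0^\infty V_\eta=\frac\delta{d+1}.
\end{equation}
If $h\leq Cq^c$, the theorem follows from $|u-V_\eta|\leq u+V_\eta$ after enlarging the constants. We may therefore assume that Proposition \ref{p:small} applies with $m=\lceil h^{1/3}\rceil$. Put
\[
\theta=\frac{2m^2}{h}+\frac{\nu+2g}{m}\leq\frac Cm,\qquad W(s)=V_{\eta,m}(s+\theta).
\]

For $s\geq0$, let $k$ be the least integer with $k\nu\geq ms+2m^3/h$. Then
\[
k\nu h-2m^3\geq msh\qquad\text{and}\qquad k\nu+2g\leq m(s+\theta).
\]
Proposition \ref{p:small} gives $V_{t,m}(sh)\geq W(s)-Cq^c/m$. We also have $V_{\eta,m}(s)\geq W(s)$ by monotonicity. Apply Proposition \ref{p:level} on $X'_t$ and on $X'_\eta$. For almost all $s\geq0$ we obtain
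\begin{equation}\label{e:onesided}
u(s)\geq W(s)-Cq^c/m,\qquad V_\eta(s)\geq W(s)-Cq^c/m.
\end{equation}

Next we bound $\int_0^\infty W$ from below. A general linear projection maps $X'$ birationally onto a hypersurface of degree $\delta$ in $\bP^{d+2}$, unless $X'$ is a linear space. In either case
\[
h^0(X',mL')\geq\sum_{i=0}^{\delta-1}\binom{m-i+d+1}{d+1}\geq\frac{\delta\,(m-\delta)^{d+1}}{(d+1)!}.
\]
The rank of $\pi_*\cO(mL')$ is at most $(Dm+1)^d$. So \eqref{e:RR} gives
\[
\int_0^\infty V_{\eta,m}\geq\frac{\delta}{d+1}-\frac{Cq^c}{m}.
\]
The same rank bound gives $V_{\eta,m}\leq Cq^c$. Shifting by $\theta$ therefore costs at most $Cq^c/m$, and
\begin{equation}\label{e:Wmean}
\int_0^\infty W\geq\frac\delta{d+1}-\frac{Cq^c}m.
\end{equation}

For a nonnegative function $\phi$ we have
\[
\int_0^\infty|\phi-W|=\int_0^\infty\phi-\int_0^\infty W+2\int_0^\infty(W-\phi)_+,
\]
and the last integrand vanishes for $s>\delta$. Taking $\phi=u$ and $\phi=V_\eta$, and using \eqref{e:means}--\eqref{e:Wmean}, we find
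\[
\int_0^\infty|u-W|\leq\frac1{d+1}\left(\frac{h(X'_t)}h-\delta\right)+\frac{Cq^c}m,\qquad\int_0^\infty|V_\eta-W|\leq\frac{Cq^c}m.
\]
The theorem is the sum of these two inequalities. \qed

\subsection{Proof of Proposition \ref{p:height}}
The Chow forms of the fibers of $X'$ define a morphism $\chi=(\chi_0:\cdots:\chi_M)\colon T\to\bP^M$, where
\[
M+1=\binom{D+n}{n}^{d+1}\leq Cq^c.
\]
Evaluation at $d+1$ general hyperplanes is a linear form on $\bP^M$. Its zero divisor on $T$ is the image of the $\delta$ points in which these hyperplanes meet $X'$. Thus $\deg\chi^*\cO(1)=\delta$. For $X'=X$, the second assertion of the proposition now follows from \eqref{e:chow} and \eqref{e:neron}.

For a general model we begin with a crude bound. The case just treated, together with Theorem \ref{t:known} and \eqref{e:zhang}, gives $\ess(X_t)\leq Ch(t)$. Wherever $\psi$ does not vanish, $h(\psi(x))\leq q\,h(x)+Cq$. Hence $\ess(X'_t)\leq Cq\,h(t)$. Using \eqref{e:zhang} again, and then \eqref{e:chow}, we get
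\begin{equation}\label{e:crude}
h(\chi(t))\leq Cq^c\,h(t)\qquad(t\in T^\circ(\Kb)).
\end{equation}

Let $k=\lceil(\delta+2g)/\nu\rceil$, so that $B=kA-\chi^*\cO(1)$ is globally generated. The map $p\mapsto(p\chi_i)_i$ identifies $H^0(T,B)$ with
\[
\{(P_i)\in H^0(T,kA)^{\oplus(M+1)}\mid P_i\chi_j=P_j\chi_i\text{ for all }i,j\}.
\]
It suffices to impose these relations at $k\nu+\delta+1$ distinct points of $T^\circ(\Kb)$. We may choose points at which $y_1/y_0$ is a positive integer at most $Cq^c$. Use a basis of $H^0(T,kA)$ consisting of monomials in the $y_i$. By \eqref{e:crude}, the resulting linear equations have height at most $Cq^c$, and there are at most $Cq^c$ unknowns.

By Lemma \ref{l:siegel}, $H^0(T,B)$ has a basis whose coordinate vectors have height at most $Cq^c$. For any $t$, some element $p$ of this basis does not vanish at $t$. The corresponding values $P_i(t)$ are homogeneous coordinates of $\chi(t)$. Therefore
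\[
h(\chi(t))\leq k\nu\,h(t)+Cq^c\leq(\delta+2g+\nu)\,h(t)+Cq^c.
\]
One more application of \eqref{e:chow} completes the proof. \qed

\section{Specialization results}

\subsection{Heights from a projective model}
In the setting of Theorem \ref{t:B}, define $V_t$ from the metric of $\overline L|_{X_t}$ as in \S\ref{ss:height}. Define $V_\eta$ from the slopes of $\pi_*\cO_X(mL)$ as in \S\ref{ss:HN}. We first show that the whole distribution specializes.

\begin{theorem}\label{t:distribution}
In the setting of Theorem \ref{t:B},
\[
\int_{-\infty}^\infty\bigl|V_t(s\,h(t))-V_\eta(s)\bigr|\,ds=O\bigl(h(t)^{-1/3}\bigr).
\]
\end{theorem}

\begin{proof}
The statement is unaffected by each of the following changes.
\begin{itemize}
\item[(1)] Replacing $L$ by a positive multiple rescales both functions in the same way.
\item[(2)] Changing the hermitian model changes $\lambda$ on $H^0(X_t,mL)$ by $O(m)$, uniformly in $t$.
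\item[(3)] Adding $\pi^*M$ to $L$ translates $V_\eta$ by $\deg M$. It translates $s\mapsto V_t(s\,h(t))$ by $h_M(t)/h(t)$, which is $\deg M+O(h(t)^{-1/2})$.
\end{itemize}
In (2) and (3) we use that translating a bounded monotone function by $a$ changes it by $O(|a|)$ in $L^1$.

We may thus assume that $L$ is very ample and carries the standard metric. Both functions then equal $\deg X_\eta$ for $s\leq0$. Apply Theorem \ref{t:compare} with $X'=X$ and $q=1$, and use the second assertion of Proposition \ref{p:height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
By \eqref{e:RR} we have $\vol(L)=(d+1)\int_0^\infty V_\eta$. Part (2) follows from this, \eqref{e:avol} and Theorem \ref{t:distribution}.

Part (1) is also unaffected by the three changes above, so we may assume that $L$ is very ample with the standard metric. By Theorem \ref{t:known} and Lemma \ref{l:generic}, the functions $V_t(s\,h(t))$ and $V_\eta(s)$ have endpoints $\ess(X_t)/h(t)$ and $\ess(X_\eta)$. These are bounded independently of $t$, by \eqref{e:zhang} and Proposition \ref{p:height}. Lemma \ref{l:endpoint} gives
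\[
\left|\frac{\ess(X_t)}{h(t)}-\ess(X_\eta)\right|^{d+1}=O\bigl(h(t)^{-1/3}\bigr).\qedhere
\]
\end{proof}

\subsection{Canonical heights}

\begin{proof}[Proof of Theorem \ref{t:A}]
We may shrink $T^\circ$ and replace $\cL$ by a power. Let $X^\circ$ be the normalization of $Z$, with its finite map $\iota\colon X^\circ\to\cY$. We arrange the following.
\begin{itemize}
\item[(1)] The curve $T^\circ$ is the complement of a hyperplane section of $T$ in some projective embedding.
\item[(2)] The fibers of $X^\circ$ are normal and geometrically integral, and map birationally to those of $Z$.
\item[(3)] The bundles $\cL$ and $\iota^*\cL$ embed $\cY$ in $\bP^a\times T^\circ$ and $X^\circ$ in $\bP^{a'}\times T^\circ$. The first coordinate of $\bP^{a'}$ vanishes identically on no fiber of $X^\circ$.
\item[(4)] The map $\iota$ is given by linear forms, and $f$ by a tuple $\Phi$ of forms of degree $e$ with no common zero on $\cY$. All coefficients lie in $\cO(T^\circ)$.
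\end{itemize}
Let $X$ be the closure of $X^\circ$ in $\bP^{a'}\times T$, with its Segre embedding in $\bP^N$. Then $L=\cO_X(1)$ restricts to $\iota^*\cL$ over $T^\circ$.

For $j\geq0$, let $X^{(j)}$ be the closure of the graph of $f^j\circ\iota$ in $X\times\bP^a$. We embed it by the Segre map in a projective space $\bP^n$ that does not depend on $j$. Put $Q=1+e^j$. Over $T^\circ$, the hyperplane bundle of $X^{(j)}$ is $QL$.

The tuple $\Phi^j\circ\iota$ has degree $e^j$ in the fiber coordinates and degree $O(e^j)$ in the affine coordinates of $T^\circ$. Its coefficients have height $O(e^j)$. This follows by induction on $j$, since the Gauss norms and the $\ell^1$-norm are submultiplicative. We homogenize using the equation of $T\setminus T^\circ$ and the first coordinate of $\bP^{a'}$. This shows that $X^{(j)}$ is a model of size $q=O(Q)$.

We next compare metrics. Measure the distance between two adelic metrics on a line bundle by
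\[
\sum_vn_v\sup\bigl|\log(\|\cdot\|_v/\|\cdot\|'_v)\bigr|.
\]
On $\cL|_{\cY_t}$, the standard and canonical metrics are at distance $O(h(t))$. This is the estimate of Call and Silverman \cite{CS93}. Indeed, the Nullstellensatz bounds $\bigl|\log|\Phi(x)|_v-e\log|x|_v\bigr|$ on $\cY_t$ by local terms whose weighted sum is $O(h(t))$, and one then sums Tate's telescoping series. In the same way, the standard metric of $L|_{X_t}$ is at distance $O(h(t))$ from the pullback of the canonical metric.

Pulling back by $f^j$ does not increase distances, and it takes the canonical metric to its $e^j$-th power. So the standard metric of $X^{(j)}_t$ is at distance $O(h(t))$ from the $Q$-th power of the canonical metric, uniformly in $j$. On the generic fiber the same argument gives distance $O(1)$. All these metrics are semipositive. Writing $\delta_j=\deg X^{(j)}$, we deduce
\begin{equation}\label{e:canon}
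\begin{aligned}
\ess(X^{(j)}_t)&=Q\,\hess(Z_t)+O(h(t)),&\quad h(X^{(j)}_t)&=Q^{d+1}\hh(Z_t)+O(Q^dh(t)),\\
\ess(X^{(j)}_\eta)&=Q\,\hess(Z_\eta)+O(1),&\quad\delta_j&=Q^{d+1}\hh(Z_\eta)+O(Q^d).
\end{aligned}
\end{equation}
Here and below the implied constants are independent of $j$ and $t$.

Fix $c$ for which Theorem \ref{t:compare} and Proposition \ref{p:height} hold, and suppose that $Q^{3c}\leq h(t)$. Proposition \ref{p:height} gives $h(X^{(j)}_t)/h(t)\leq\delta_j+O(1)$. The integral in Theorem \ref{t:compare} is therefore $O(1)$. Since that integral is nonnegative, the theorem also gives the matching lower bound, and so
\begin{equation}\label{e:hj}
h(X^{(j)}_t)/h(t)=\delta_j+O(1).
\end{equation}
The fibers of $X^{(j)}$ have degree $Q^d\deg X_\eta$, and $\delta_j=O(Q^{d+1})$. By \eqref{e:zhang}, we may apply Lemma \ref{l:endpoint} with $M=O(Q)$. The powers of $Q$ cancel, and we obtain
\begin{equation}\label{e:ej}
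\ess(X^{(j)}_t)/h(t)=\ess(X^{(j)}_\eta)+O(1).
\end{equation}
Substituting \eqref{e:canon} into \eqref{e:hj} and \eqref{e:ej} yields
\[
\frac{\hess(Z_t)}{h(t)}=\hess(Z_\eta)+O(Q^{-1}),\qquad\frac{\hh(Z_t)}{h(t)}=\hh(Z_\eta)+O(Q^{-1}).
\]
When $h(t)\geq2^{3c}$, take the largest $j$ with $Q^{3c}\leq h(t)$. This proves the theorem for such $t$, with $\varepsilon=1/(3c)$. For smaller $h(t)$ all the terms are bounded, by \eqref{e:canon} with $j=0$, Proposition \ref{p:height} and \eqref{e:zhang}.
\end{proof}

\section{Examples}

We prove Theorem \ref{t:C}. Let $E$ be an elliptic curve over $K$ with a point $P\in E(K)$ of infinite order. After twisting by a line bundle from $T$ and passing to a multiple, Lemma \ref{l:generic} shows that
\begin{equation}\label{e:threshold}
\ess(X_\eta)=\sup\{s\mid L-sF\text{ is big}\}
\end{equation}
for every $\pi$-ample $L$.

\subsection{An irrational limit}
We use Cutkosky's construction of projective bundles over abelian surfaces \cite{Cut86}. Take $T=E$, and map $E\times E$ to $T$ by the second projection. Let $\Theta=\{0\}\times E$ and $F=E\times\{0\}$. Let $\Pi=\Delta-\Theta-F$, where $\Delta$ is the diagonal. Then
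\[
\Theta\cdot F=1,\qquad\Pi^2=-2,\qquad\Theta^2=F^2=\Pi\cdot\Theta=\Pi\cdot F=0.
\]
So $a\Theta+b\Pi+cF$ is big exactly when $a>0$ and $ac>b^2$.

Let $X=\bP\bigl(\cO(2\Theta)\oplus\cO(4\Theta+2\Pi+F)\bigr)$ and $L=\cO_X(1)$. This line bundle is ample over $T$, and $d=2$. The class $L-sF$ is big exactly when
\[
(2+2u)\Theta+2u\Pi+(u-s)F
\]
is big for some $u\in[0,1]$. By \eqref{e:threshold},
\[
\ess(X_\eta)=\max_{0\leq u\leq1}\left(u-\frac{2u^2}{1+u}\right)=3-2\sqrt2,
\]
the maximum being attained at $u=\sqrt2-1$. Theorem \ref{t:C}(1) now follows from Theorem \ref{t:B}.

\subsection{A conic bundle over the line}
Let $M=\cO_E([P]-[0])$, and let $\rho\colon S=\bP(\cO\oplus M)\to E$ be the associated ruled surface. Label its two distinguished sections so that $S_0-S_\infty\sim\rho^*M$. Their complement $G$ is an extension of $E$ by the multiplicative group. Inversion on $G$ extends to an involution of $S$ that exchanges $S_0$ and $S_\infty$.

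Let $X$ be the quotient of $S$ by this involution. It maps to $T=E/\{\pm1\}=\bP^1$, and its generic fiber is a smooth conic. Let $L$ be a line bundle on $X$ whose pullback is $2(S_0+S_\infty)$. Then $L$ is nef and $\pi$-ample, and $L^2=0$. Hence $L-sF$ is big exactly when $s<0$, and \eqref{e:threshold} gives $\ess(X_\eta)=0$.

The heights $h_{S_0}$ and $h_{S_\infty}$ are bounded below on $G$, and their difference is $h_M\circ\rho+O(1)$. Therefore
\[
h_{S_0}+h_{S_\infty}\geq|h_M\circ\rho|-O(1)\qquad\text{on }G.
\]
For $l\geq1$, let $t_l\in T$ be the image of $lP$. The fiber $X_{t_l}$ is isomorphic to $\rho^{-1}(lP)$, so
\[
\ess(X_{t_l})\geq2|h_M(lP)|-O(1).
\]
Up to a bounded function, $h_M$ is a nonzero multiple of the N\'eron--Tate pairing with $P$. Thus $|h_M(lP)|$ grows like a positive multiple of $l$, while $h(t_l)$ grows like a positive multiple of $l^2$. This proves Theorem \ref{t:C}(2). \qed

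\end{document}
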